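\documentclass[10pt]{amsart}

\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainResult}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kronecker}{Kronecker's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}_{\mathbf{r}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Multiple tilings for shift radix systems]{A short proof of the multiple tiling theorem\\ for shift radix systems}
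\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e, Siegel, Steiner, Surer and Thuswaldner proved that the tiles of a contractive shift radix system form a weak multiple tiling if the parameter is rational, comes from a Pisot number, or has algebraically independent coordinates. We give a short proof that starts from the definition of the tiles. Its geometric part is a single formula for the set of tiles containing a given point. Its arithmetic part consists of the pigeonhole principle and one application of Kronecker's theorem.

The same proof covers every parameter with a transcendental coordinate, hence all but countably many parameters. As a by-product, the boundaries of the tiles have measure zero in all these cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Number systems and their tiles}
Many number systems come with a family of fractal tiles. Rauzy's fractal~\cite{Rauzy} for the Tribonacci number is a standard example, and the way in which such tiles overlap reflects finiteness properties of the expansions (see \emph{e.g.}~\cite{Akiyama}). Shift radix systems (SRS), introduced in~\cite{ABBPT}, include both beta-numeration and canonical number systems. The SRS with parameter $\br=(r_0,\ldots,r_{d-1})\in\R^d$ is the map
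\[
\tau:\Z^d\to\Z^d,\qquad \bz=(z_0,\ldots,z_{d-1})\mapsto(z_1,\ldots,z_{d-1},-\lfloor\br\bz\rfloor),
\]
where $\br\bz$ is the scalar product. Omitting the floor gives a linear map $M$ of $\R^d$ with characteristic polynomial
\[
P(x)=x^d+r_{d-1}x^{d-1}+\cdots+r_0 .
\]
When $M$ is invertible and has spectral radius less than one, Berth\'e, Siegel, Steiner, Surer and Thuswaldner~\cite{BSSST} attach to each $\bx\in\Z^d$ a tile $\T(\bx)$, the limit of the sets $M^n\tau^{-n}(\bx)$.

\subsection*{The multiple tiling theorem}
Let $m$ be the least number of tiles to which a point of $\R^d$ belongs. We prove the following (see Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}).

\begin{MainResult}\label{res:main}
Let $M$ be invertible with spectral radius less than one, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\br\in\Q^d$;
\item[(ii)] $(x-\beta)P(x)\in\Q[x]$ for some $\beta>0$;
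\item[(iii)] some coordinate of $\br$ is transcendental.
\end{itemize}
Then the points lying in exactly $m$ tiles are dense, and no point is interior to $m+1$ tiles. If every orbit of $\tau$ reaches $\mathbf{0}$, then $m=1$.
\end{MainResult}

This contains the main theorem of~\cite{BSSST} (Theorem~4.6 and Corollary~4.7 there). In that theorem, (ii) is assumed with integer coefficients and $\beta>1$, and (iii) is replaced by the algebraic independence of $r_0,\ldots,r_{d-1}$. One further paragraph gives a metric statement (Corollary~\ref{cor:measure}), which confirms \cite[Conjecture~7.1]{BSSST} for the same parameters.

\begin{MainResult}\label{res:measure}
Under the hypotheses of Result~\ref{res:main}, almost every point lies in exactly $m$ tiles, and the boundary of each tile has Lebesgue measure zero.
\end{MainResult}

\subsection*{Earlier work}
The theorem of~\cite{BSSST} is reported in the survey \cite[Theorem~7.9]{KT}, and we know of no other proof of its full statement. More is known for two special classes, by means of representation spaces with $\mathfrak{p}$-adic factors. Steiner and Thuswaldner~\cite{ST} proved Result~\ref{res:measure}, with $m=1$, when $P$ is an irreducible rational polynomial. Minervino and Steiner~\cite{MS} proved it for parameters coming from Pisot numbers, and there $m=1$ follows from their work and a theorem of Barge~\cite{Barge}. We use none of these results.

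\subsection*{What is simplified}
We keep the overall plan of~\cite{BSSST}: take a finite set of integer vectors witnessing that some point lies in only $m$ tiles, translate it by a relatively dense set of vectors with small digits, and contract by powers of~$M$. The two arguments that carry out this plan are replaced.

On the geometric side, \cite{BSSST} passes through Hausdorff convergence, a set equation, a description of the tiles by backward orbits, and four statements on exclusive points. Here all of this gives way to one formula, Proposition~\ref{prop:formula}. It is an exact form of the criterion in \cite[Proposition~4.3]{BSSST}; a related rule for Pisot units appears in~\cite{KS}.

On the arithmetic side, \cite{BSSST} constructs the translations three times. The Pisot case uses the conjugacy with the beta-transformation. The algebraically independent case uses a second rounding map, a recursion for its accumulated errors, and $2^n$ sign patterns. Both appeal to Kronecker's theorem. We instead regard all the integers in an orbit segment as free variables. The digits then become \emph{linear} forms, so no rounding errors have to be followed, and the obstructions in Kronecker's theorem are just the integer polynomials divisible by~$P$.

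Ideas of this kind are familiar in the study of round-off errors. Guih\'eneuf~\cite{Guiheneuf} describes iterated roundings of linear maps by lattices of higher dimension, and Vladimirov~\cite{Vladimirov} proves equidistribution of the errors for nonresonant matrices. Our pigeonhole step is the usual proof that model sets are relatively dense (\emph{cf.}~\cite{Meyer}).

\subsection*{Plan of the paper}
Section~\ref{sec:words} constructs the translations, and Section~\ref{sec:tiles} determines the tiles containing a given point. These two sections are independent. They are combined in Section~\ref{sec:tilings}. Section~\ref{sec:open} describes what is left open.

\section{Orbit words and translations}\label{sec:words}

Throughout, $r_0\neq0$ and all roots of $P$ have modulus less than one. In the terminology of~\cite{BSSST}, this means that $\br$ is reduced and lies in $\mathrm{int}(\mathcal{D}_d)$, where $\mathcal{D}_d$ is the set of parameters for which all orbits are eventually periodic (see \cite[Section~4]{ABBPT} for this description of the interior).

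\subsection{Digits as linear forms}
Fix $n\ge1$. We call an element $\bu=(u_0,\ldots,u_{n+d-1})$ of $\Z^{n+d}$ a \emph{word}, and we write $\pi(\bu)=(u_0,\ldots,u_{d-1})$. Define an additive map $L:\Z^{n+d}\to\R^n$ by
\[
(L\bu)_k=r_0u_k+\cdots+r_{d-1}u_{k+d-1}+u_{k+d}\qquad(0\le k<n).
\]
The condition $0\le(L\bu)_k<1$ says exactly that $\tau$ maps $(u_k,\ldots,u_{k+d-1})$ to $(u_{k+1},\ldots,u_{k+d})$. This justifies the following definition.

\begin{definition}[Orbit word]
The \emph{orbit word} of $\bz\in\Z^d$ is the unique word $\hat\bz$ with $\pi(\hat\bz)=\bz$ and $L\hat\bz\in[0,1)^n$. Its last $d$ entries form the vector $\tau^n(\bz)$. The entries of $L\hat\bz$ are the first $n$ \emph{digits} of~$\bz$.
\end{definition}

We need the classical description of the closure of a subgroup of $\R^n$ (see \cite[Chapter~VII, \S1, no.~3]{Bourbaki}).

\begin{kronecker}
Let $G$ be a subgroup of $\R^n$. A point $\bw$ lies in the closure of $G$ if and only if $\bc\bw\in\Z$ for every $\bc\in\R^n$ with $\bc\,G\subseteq\Z$.
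\end{kronecker}

Conditions (i)--(iii) of Result~\ref{res:main} enter only through the next lemma.

\begin{lemma}\label{lem:small}
Assume (i), (ii) or (iii), and let $\varepsilon>0$. There are a word $\bb$ and a number $\delta>0$ such that $L(\bb+\bu)\in[0,\varepsilon)^n$ for every word $\bu$ with $\|L\bu\|_\infty<\delta$.
\end{lemma}

\begin{proof}
If $\br\in q^{-1}\Z^d$ for a positive integer $q$, then $\|L\bu\|_\infty<1/q$ forces $L\bu=\mathbf{0}$. So we may take $\bb=\mathbf{0}$ and $\delta=1/q$.

Let $\br\notin\Q^d$. It suffices to show that the group $G=L(\Z^{n+d})$ meets the open cube $(0,\varepsilon)^n$. Suppose that $\bc\,G\subseteq\Z$, and put $C(x)=c_0+c_1x+\cdots+c_{n-1}x^{n-1}$. The coefficient of $u_j$ in the linear form $\bc\,L\bu$ is the coefficient of $x^j$ in $CP$. Hence $CP\in\Z[x]$.

Under (ii), this gives $C(\beta)=0$. Otherwise $P$ would be the monic greatest common divisor of the rational polynomials $CP$ and $(x-\beta)P$, and so would be rational. Under (iii), it gives $C=0$. Otherwise the roots of $P$, and hence its coefficients, would be algebraic. In this case put $\beta=1$.

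Either way, every such $\bc$ is orthogonal to $(1,\beta,\ldots,\beta^{n-1})$. By Kronecker's theorem, the line spanned by this vector lies in the closure of $G$. Since $\beta>0$, the line meets $(0,\varepsilon)^n$, and therefore so does~$G$.
\end{proof}

\subsection{A relatively dense set of translations}
A subset of $\R^d$ is \emph{relatively dense} if the distance to it is a bounded function on $\R^d$.

\begin{proposition}\label{prop:translations}
Assume (i), (ii) or (iii). For every finite $F\subset\Z^d$ and every $n\ge1$, the set
\[
\Lambda=\{\ba\in\Z^d\mid \tau^n(\bz+\ba)=\tau^n(\bz)+\tau^n(\ba)\ \text{for all}\ \bz\in F\}
\]
is relatively dense.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $L\hat\bz+[0,\varepsilon)^n\subseteq[0,1)^n$ for all $\bz\in F$. If $L\bu\in[0,\varepsilon)^n$ and $\bz\in F$, then $\bu$ and $\hat\bz+\bu$ are the orbit words of $\pi(\bu)$ and $\bz+\pi(\bu)$. Comparing their last $d$ entries, we see that
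\begin{equation}\label{eq:small}
L\bu\in[0,\varepsilon)^n\quad\text{implies}\quad\pi(\bu)\in\Lambda .
\end{equation}

Take $\bb$ and $\delta$ from Lemma~\ref{lem:small}, and cut $[0,1)^n$ into finitely many cubes of side less than $\delta$. For each cube containing a point $L\hat\by$ with $\by\in\Z^d$, select one such~$\by$. For any $\bx\in\Z^d$, one of the selected vectors satisfies $\|L(\hat\bx-\hat\by)\|_\infty<\delta$. Applying \eqref{eq:small} to the word $\bb+\hat\bx-\hat\by$ gives $\bx+\pi(\bb)-\by\in\Lambda$. Since only finitely many $\by$ were selected, the distance from $\bx$ to $\Lambda$ is bounded.
\end{proof}

\section{The SRS tiles containing a given point}\label{sec:tiles}

\begin{definition}[SRS tile; see {\cite[Definition~3.1]{BSSST}}]
For $\bx\in\Z^d$, the \emph{tile} $\T(\bx)$ is the lower limit of the sets $M^n\tau^{-n}(\bx)$, that is, the closed set of all $\bt\in\R^d$ whose distance to $M^n\tau^{-n}(\bx)$ tends to zero as $n\to\infty$.
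\end{definition}

Fix $\rho<1$ larger than the spectral radius of $M$. The norm $\|\bt\|=\sum_{k\ge0}\rho^{-k}\|M^k\bt\|_\infty$ satisfies $\|M\bt\|\le\rho\|\bt\|$. Let $\be=(0,\ldots,0,1)$, and fix $R\ge\|\be\|/(1-\rho)$ so large that none of the finite sets
\[
B(\bs)=\{\bz\in\Z^d\mid\|\bz-\bs\|\le R\}\qquad(\bs\in\R^d)
\]
is empty. These sets satisfy
\begin{align}
\tau(B(\bs))&\subseteq B(M\bs),\label{eq:trap}\\
B(\bs')&\subseteq B(\bs)\quad\text{for all $\bs'$ sufficiently close to $\bs$}.\label{eq:near}
\end{align}
The first inclusion holds because $\|\tau(\bz)-M\bz\|\le\|\be\|$ and $\rho R+\|\be\|\le R$. The second holds because the closed set $\Z^d\setminus B(\bs)$ has distance greater than $R$ from~$\bs$.

\begin{proposition}\label{prop:formula}
For every $\bt\in\R^d$, the non-empty finite sets $S_n(\bt)=\tau^n(B(M^{-n}\bt))$ satisfy $S_{n+1}(\bt)\subseteq S_n(\bt)$, and
\[
\{\bx\in\Z^d\mid\bt\in\T(\bx)\}=\bigcap_{n\ge0}S_n(\bt).
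\]
\end{proposition}

\begin{proof}
The sets are nested by \eqref{eq:trap}. If $\bx$ lies in all of them, then for each $n$ there is $\bz_n\in\tau^{-n}(\bx)$ with $\|\bz_n-M^{-n}\bt\|\le R$. Hence $\|M^n\bz_n-\bt\|\le\rho^nR$, and $\bt\in\T(\bx)$.

Conversely, let $\bt$ be the limit of points $\bt_k=M^k\bz_k$ with $\tau^k(\bz_k)=\bx$. Then $\bx\in S_k(\bt_k)$, since $\bz_k\in B(\bz_k)$. For fixed $n$ and large $k$, the nesting and \eqref{eq:near} give $S_k(\bt_k)\subseteq S_n(\bt_k)\subseteq S_n(\bt)$. Thus $\bx\in S_n(\bt)$.
\end{proof}

In particular, every point lies in some tile, and taking $n=0$ shows that $\T(\bx)$ lies within distance $R$ of~$\bx$. So the tiles form a locally finite covering of $\R^d$ by compact sets.

\section{Multiple tilings}\label{sec:tilings}

\subsection{The main theorem}
We use the notions of \cite[Definition~4.1]{BSSST}. As in the proofs there, tiles are counted by their labels~$\bx$.

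\begin{definition}[Covering degree; exclusive point; weak $m$-tiling]
Put $\deg(\bt)=\#\{\bx\in\Z^d\mid\bt\in\T(\bx)\}$. The \emph{covering degree} is $m=\min_{\bt\in\R^d}\deg(\bt)$, and $\bt$ is \emph{$m$-exclusive} if $\deg(\bt)=m$. The tiles form a \emph{weak $m$-tiling} if no point is interior to $m+1$ of them. For $m=1$ one speaks of a \emph{weak tiling}.
\end{definition}

By Proposition~\ref{prop:formula},
\begin{equation}\label{eq:degree}
\deg(\bt)=\min_{n\ge1}\#\tau^n(B(M^{-n}\bt)).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\br\in\mathrm{int}(\mathcal{D}_d)$ with $r_0\ne0$ satisfy (i), (ii) or (iii), and let $m$ be the covering degree. Then the $m$-exclusive points are dense in $\R^d$, and the tiles $\T(\bx)$, $\bx\in\Z^d$, form a weak $m$-tiling.
\end{theorem}

\begin{proof}
By \eqref{eq:degree}, there are $\bs\in\R^d$ and $n\ge1$ such that $F=B(\bs)$ satisfies $\#\tau^n(F)=m$. Let $\Lambda$ be as in Proposition~\ref{prop:translations}. For $\ba\in\Lambda$ we have $B(\bs+\ba)=F+\ba$, so \eqref{eq:degree} gives
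\begin{equation}\label{eq:main}
\deg\big(M^k(\bs+\ba)\big)\le\#\tau^k(F+\ba)\le\#\tau^n(F+\ba)=\#\tau^n(F)=m\qquad(k\ge n).
\end{equation}
Thus $M^k(\bs+\Lambda)$ consists of $m$-exclusive points for every $k\ge n$.

Every point of $\R^d$ is within some fixed distance $D$ of $\bs+\Lambda$. Since $M$ is invertible, every point is then within $\rho^kD$ of $M^k(\bs+\Lambda)$. Hence the $m$-exclusive points are dense. The intersection of the interiors of $m+1$ tiles is open and contains no such point, so it is empty.
\end{proof}

The SRS has the \emph{finiteness property} if every orbit of $\tau$ reaches the fixed point $\mathbf{0}$.

\begin{corollary}\label{cor:finite}
If $\br$ is as in Theorem~\ref{thm:main} and the finiteness property holds, then the tiles form a weak tiling.
\end{corollary}

\begin{proof}
We have $\tau^n(B(\mathbf{0}))=\{\mathbf{0}\}$ for large $n$. So $\deg(\mathbf{0})=1$ by \eqref{eq:degree}, and $m=1$.
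\end{proof}

This completes the proof of Result~\ref{res:main}.

\subsection{A by-product: the measure of the boundaries}
Let $\lambda$ denote Lebesgue measure on $\R^d$.

\begin{corollary}\label{cor:measure}
If $\br$ is as in Theorem~\ref{thm:main}, then almost every point is $m$-exclusive, and $\lambda(\partial\T(\bx))=0$ for all $\bx\in\Z^d$.
\end{corollary}

\begin{proof}
The tiles are closed and locally finite, so an $m$-exclusive point has a neighbourhood meeting only $m$ tiles. By the minimality of $m$, this neighbourhood is contained in each of them. Hence the set $N$ of points that are not $m$-exclusive is closed and contains the boundary of every tile. It remains to show that $\lambda(N)=0$.

Keep the notation of the proof of Theorem~\ref{thm:main}. By \eqref{eq:near}, the estimate \eqref{eq:main} remains true when $\bs$ is replaced by any point of a small ball $U$ around it. So $M^k(U+\Lambda)$ avoids $N$ for $k\ge n$. Choose a ball $K$ so large that each of its translates contains a set $U+\ba$ with $\ba\in\Lambda$. Applying this to $M^{-k}\bt+K$, we obtain
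\[
\lambda(U)\le\lambda\big(\{\by\in K\mid\bt+M^k\by\notin N\}\big)\qquad(\bt\in\R^d,\ k\ge n).
\]
Integrate over $\bt$ in a compact set $N'\subseteq N$. Fubini's theorem gives
\[
\lambda(U)\,\lambda(N')\le\int_K\lambda\big(N'\setminus(N'-M^k\by)\big)\,d\by .
\]
As $k\to\infty$, the vectors $M^k\by$ tend to $\mathbf{0}$ uniformly on $K$. Since translation is continuous in $L^1(\R^d)$, the right-hand side tends to zero. Thus $\lambda(N')=0$, and so $\lambda(N)=0$.
\end{proof}

\section{Remaining parameters and perspectives}\label{sec:open}

Conjecture~7.3 of~\cite{BSSST} predicts a weak multiple tiling without any arithmetic hypothesis. After Theorem~\ref{thm:main}, only parameters with algebraic coordinates remain. For such a parameter, let $PQ$ be the monic rational multiple of $P$ of least degree. Then $CP\in\Z[x]$ implies that $Q$ divides $C$. So the proof of Lemma~\ref{lem:small}, and with it all of Section~\ref{sec:tilings}, applies whenever $Q$ has a positive root~$\beta$.

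The lemma does need some hypothesis. Let $d=1$, $n=2$ and $r_0=-1/\varphi$, where $\varphi$ is the golden ratio. Then
\[
\varphi\,(L\bu)_0+(L\bu)_1=-u_0+u_1+u_2\in\Z .
\]
Hence $L\bu\in[0,1/3)^2$ forces $L\bu=\mathbf{0}$, and then $\bu=\mathbf{0}$. The vectors with small digits are therefore not relatively dense. This parameter still gives a tiling by \cite[Theorem~4.9]{BSSST}, so the example limits the method and does not contradict the conjecture. Finally, our argument does not address \cite[Conjecture~7.4]{BSSST}, according to which $m$ is always equal to one.

\end{document}
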